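# Charge Gap of the One-Dimensional Kondo Insulator with Coulomb Repulsion at Arbitrary Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Kondo chain with $M$ bands of spin-1/2 electrons and local spins $S$ is considered in the presence of an on-site repulsion $U>0$, which may be arbitrarily weak. It is proved that the chain is an insulator for every $S$ and $M$, for exchange of any strength and either sign, and in any magnetic field. A charge $Q$ costs at least $\Delta|Q|$, with $\Delta>0$ independent of the length. No expansion and no assumption about the spin sector is used. Hence there is no pseudogap for odd $2S-M$, either in the density of states or in the optical conductivity. The point $U=0$ itself is not covered.

PACS numbers: 75.30.Mb, 71.27.+a, 71.10.Fd

Whether a half-filled band coupled to a lattice of local moments must be an insulator is understood only in limiting cases. At strong exchange each moment binds its own electrons. At weak exchange, Tsvelik's semiclassical theory$^1$ describes the spins of a chain by the O(3) sigma model with $\theta=\pi(2S-M)$. It predicts an insulator for even $2S-M$ and a pseudogap for odd $2S-M$. A sequel$^2$ withdrew the picture of soft charged kinks, argued for a charge gap of order $JS$ in both cases, and placed the pseudogap in the optical conductivity at $k=\pi$. Between the two limits there are numerical results for $S=1/2$, $M=1$, both without$^3$ and with$^4$ Coulomb repulsion in the band. Ref. 4 stresses that this repulsion cannot be neglected when the gaps are small.

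Exact results are scarcer. Spin-reflection positivity gives a singlet ground state$^5$ and bounds the charge gap from below by the spin gap,$^6$ which says nothing when the latter vanishes. A charge gap at all couplings is known for the integrable Hubbard chain.$^7$ Grover's recent proof$^8$ for the Hubbard model works on any graph, but needs a repulsion larger than the bandwidth.

In this letter I prove that the Kondo chain with any repulsion has a charge gap at every exchange coupling. The mechanism is non-Abelian. Charge is one component of an SU(2) pseudospin, and a slip of the charge phase is a rotation by $4\pi$, which is contractible. The model has a positive weight in every pseudospin gauge field, and this keeps the amplitude of phase slips finite on all scales. A finite amplitude excludes a Drude peak. Long-wave charge fluctuations are then small, and a Peierls argument gives the gap. Mass generation by a non-Abelian symmetry was proved recently for classical O($n$) models;$^9$ those proofs are not used here.

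I consider an open chain of $N$ sites with the Hamiltonian

$$
H=\sum_{r}\sum_{\alpha=1}^M\Big[-\tfrac12\big(c^+_{r+1,\alpha}c_{r,\alpha}+{\rm h.c.}\big)+J(c^+_{r,\alpha}\vec\sigma c_{r,\alpha})\cdot\vec S_r+U(n_{r,\alpha}-1)^2\Big]+J_H\sum_r\vec S_r\cdot\vec S_{r+1}-BS^z_{\rm tot}. \tag{1}
$$

At $U=J_H=B=0$ this is the model of Ref. 1. Let $E_0$ be the lowest eigenvalue in the whole Fock space, and let $Q_\alpha=\sum_r(n_{r,\alpha}-1)$. The result is the following.

*For any $S$ and $M$, any real $J$ and $B$, any $J_H\ge0$ and any $U>0$, there is a $\Delta>0$, independent of $N$, such that*

$$
H-E_0\ \ge\ \Delta\sum_\alpha|Q_\alpha| . \tag{2}
$$

In each channel put $\psi_{r1}=c_{r\uparrow}$ and $\psi_{r2}=(-1)^rc^+_{r\downarrow}$, and introduce the pseudospin$^{10}$ $\vec\eta_r=\frac12\psi_r^+\vec\sigma\psi_r$. Then $\eta^z_r=(n_r-1)/2$ and $U(n_r-1)^2=u\vec\eta_r^{\,2}$, with $u=4U/3$. After rotating the local spins of a suitable sublattice by $\pi$ about the $z$ axis, I get

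$$
H=\sum_{r,\alpha}\Big[-\tfrac12(\psi^+_{r+1}\psi_r+{\rm h.c.})+\big(JS^z_r-\tfrac B2\big)(\psi^+_r\psi_r-1)-|J|(\psi^+_{r1}\psi^+_{r2}S^-_r+{\rm h.c.})+u\vec\eta_r^{\,2}\Big]_\alpha+H_S. \tag{3}
$$

Here $H_S$ involves only the local spins, and its off-diagonal elements in the $S^z$ basis are non-positive. The interactions in (3) are translation invariant, and $H$ commutes with the total pseudospin of each channel. From now on I fix one channel and drop its index. It suffices to prove $H-E_0\ge|Q|/T$ with $T$ independent of $N$, since averaging over channels gives (2) with $\Delta=1/(MT)$. Below, $C$ denotes constants independent of the chain length and of all block sizes.

Let $h_r=\sum_{r'>r}(n_{r'}-1)$ be the charge to the right of the bond $(r,r+1)$. It equals $Q$ for $r\le0$ and vanishes for $r\ge N$. Choose a large integer $\ell$ and define the commuting variables

$$
y_j=\frac1\ell\sum_{r=2j\ell}^{2j\ell+\ell-1}h_r . \tag{4}
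$$

Let $\varphi(r)=\min(1,\max(0,r/\ell))$. I call any translate of $\varphi(r)-\varphi(r-2\ell)$ a trapezoid, and write $\vec\eta(F)=\sum_rF(r)\vec\eta_r$. Let $F_j$ be the trapezoid that starts at $2j\ell$, and $F'_j$ the one that starts at $2j\ell-\ell$. Then $y_j-y_{j+1}=2\eta^z(F_j)$. Moreover, the twist operator$^{11}$ is a group commutator of two smooth local rotations:

$$
e^{2\pi iy_j}=e^{iX}e^{-iX'}e^{-iX}e^{iX'},\qquad X=2\pi\eta^z(F_j),\quad X'=\pi\eta^x(F'_j). \tag{5}
$$

This is checked site by site. On the rising side of $F_j$ one has $F'_j=1$, so $e^{iX'}$ reverses $\eta^z$ and the product is $e^{2iX}$. On every other site, one of the two rotations is trivial or central.

Eq. (5) gives $|1-e^{2\pi iy_j}|^2\le8(X^2+X'^2)$. Since $|1-e^{2\pi iy}|\ge4\,{\rm dist}(y,\mathbb Z)$, it follows that

$$
b_j\equiv{\rm dist}(y_j,\mathbb Z)^2+(y_j-y_{j+1})^2\le24\,[\eta^z(F_j)^2+\eta^x(F'_j)^2]. \tag{6}
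$$

The central estimate is proved later, starting from Eq. (13). Put $\lambda=u/6$. *For every $\epsilon>0$, all sufficiently large $\ell$, every $N$, and every finite family $\mathcal F$ of trapezoids with disjoint supports,*

$$
H-E_0\ \ge\ \frac\lambda\ell\sum_{F\in\mathcal F}\big[\eta^z(F)^2-\epsilon\big]. \tag{7}
$$

The error is proportional to the number of trapezoids, not to $N$. By symmetry, (7) also holds with $\eta^x$. Apply it to the $F_j$ and to the $F'_j$, with even and odd $j$ taken separately, and average the four inequalities. For any finite set $\mathcal J$ this gives

$$
H-E_0\ \ge\ \frac1\ell\sum_{j\in\mathcal J}\Big(\kappa b_j-\frac{\lambda\epsilon}2\Big),\qquad\kappa=\frac{\lambda}{96}. \tag{8}
$$

I first derive the gap from (8). Group the $y_j$ into blocks of $R$ consecutive variables, and let $Y_k$ be their mean in block $k$. I call a half-integer $p$ a level. Let $\Pi$ and $\Pi'$ be joint spectral projectors of the $Y_k$, applied before and after a time step. Two kinds of mismatch can occur at a pair $(k,p)$:

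- A vertical mismatch means that $\Pi$ prescribes $Y_k\le p$ and $\Pi'$ prescribes $Y_k\ge p$, or the reverse.
- A horizontal mismatch means that $\Pi'$ prescribes $Y_k\ge p\ge Y_{k+1}$, or the reverse.

I claim that $R$ and $\ell$ can be chosen so that, for any list of $q$ distinct mismatches,

$$
\big\|\Pi'e^{-T(H-E_0)}\Pi\big\|\le e^{-4q},\qquad T=320\,\ell/\kappa . \tag{9}
$$

The proof uses exponential weights.$^{12}$ Let $\chi(z)=\min(1,\max(0,8z))$. To vertical and horizontal mismatches assign, respectively, the functions

$$
\chi\Big(Y_k-p+\frac{\tau}{8T}\Big),\qquad\frac\tau T\,\chi\big(Y_k-p+\tfrac18\big)\,\chi\big(p-Y_{k+1}+\tfrac18\big).
$$

For the reverse orientation, exchange $Y-p$ with $p-Y$. Let $\Phi_\tau$ be five times the sum of these functions over the list. Then $\Phi_0=0$ on the range of $\Pi$, and $\Phi_T=5q$ on the range of $\Pi'$.

The time derivative of each function is at most $1/T$. It vanishes unless the interval spanned by the $y_j$ of blocks $k$ and $k+1$ comes within $1/8$ of $p$. For such a level there are two possibilities.

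- Some $y_j$ lies within $1/4$ of $p$. Then ${\rm dist}(y_j,\mathbb Z)\ge1/4$, and this $j$ serves only one level.
- Two consecutive $y_j$ lie on opposite sides of $p$ and differ by some $d>1/2$. Such a step serves at most $d+1\le6d^2$ levels.

The number of these levels is therefore at most $16\sum b_j$, with the sum taken over the two blocks. Let $\mathcal J$ consist of all $j$ in the blocks $k$ and $k+1$ with $k$ in the list. It contains at most $2q$ blocks. Each pair $(k,p)$ occurs at most twice, and each $j$ is counted for at most two values of $k$. Hence

$$
\dot\Phi_\tau\le\frac{320}{T}\sum_{j\in\mathcal J}b_j=\frac\kappa\ell\sum_{j\in\mathcal J}b_j . \tag{10}
$$

The Lipschitz constant of $\Phi_\tau$ in each $Y_k$ is at most 120, because different levels have disjoint transition regions. Only the hopping fails to commute with $\Phi_\tau$. A hop changes at most one $Y_k$, by $\pm1/(R\ell)$, and each $Y_k$ is affected by at most $R\ell$ bonds. In the Hermitian part of $e^\Phi He^{-\Phi}$, each hop is multiplied by the hyperbolic cosine of the change of $\Phi$. Therefore

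$$
\big\|{\rm Re}\,(e^{\Phi_\tau}He^{-\Phi_\tau})-H\big\|\le\frac{Cq}{R\ell}. \tag{11}
$$

By (8), (10) and (11), the logarithmic derivative of $\|e^{\Phi_\tau}e^{-\tau(H-E_0)}\Psi\|$ is at most $q(R\lambda\epsilon+C/R)/\ell$ for any vector $\Psi$. Choose $R$ large, then $\epsilon$ small, and then $\ell$ as required by (7), so that $T$ times this rate is at most $q$. This proves (9).

Now take a sector with $Q>0$; the sectors $\pm Q$ have the same spectrum. Write $e^{-mT(H-E_0)}$ as a product of $m$ steps, and resolve the values of all $Y_k$ at the times $iT$, $i=0,\dots,m$. The points $(k,i)$ with $-1\le k\le N$ form a grid, which I triangulate by one family of diagonals.

For each of the $Q$ levels between 0 and $Q$, mark a point by $+$ if $Y_k>p$ and by $-$ otherwise. The left column is all $+$ and the right column is all $-$. The interfaces between the two signs are disjoint paths through the triangles. Along the initial row, edges $+-$ outnumber edges $-+$ by one, and an interface that returns to this row uses one edge of each kind. So the interfaces that join the first row to the last, counted with their orientation, add up to one:

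$$
1=\prod_p\ \sum_{\Gamma_p}\pm\,{\bf 1}[\Gamma_p\text{ is an interface at level }p].
$$

Similar counting identities are used at strong coupling in Refs. 8 and 13. Each indicator prescribes the signs next to its path and nothing else, so it is a product of projectors at the successive times.

Suppose a path crosses $|\Gamma|\ge m$ edges. Of two consecutive edges at most one is diagonal. Omitting the edge in the initial row, the path supplies at least $(|\Gamma|-3)/2$ mismatches. Paths at different levels supply distinct mismatches. There are at most $2(N+2)2^{|\Gamma|}$ oriented paths of a given length. Applying (9) to every step, I find for the lowest energy $E(Q)$ of the sector

$$
e^{-mT(E(Q)-E_0)}\le\Big[2(N+2)\sum_{l\ge m}2^le^{-2(l-3)}\Big]^Q\le\big(C_Ne^{-m}\big)^Q . \tag{12}
$$

Letting $m\to\infty$ at fixed $N$ gives $E(Q)-E_0\ge Q/T$, as required.

Now I shall prove the estimate (7). Consider the Hamiltonian

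$$
H'=H-\frac\lambda\ell\sum_{F\in\mathcal F}\eta^z(F)^2 . \tag{13}
$$

Represent its zero-temperature Gibbs state $\langle\cdot\rangle$ by a unit vector $\Omega$. Let $K\ge0$ be $H'$ minus its lowest eigenvalue. This eigenvalue equals $\langle H'\rangle$, and $\langle H\rangle\ge E_0$. It is therefore enough to show that $\langle\eta^z(F)^2\rangle\le\epsilon$ for each $F\in\mathcal F$, once $\ell$ is large.

Let $\vec a_r(\tau)$ be a real field, piecewise constant and of bounded support in $\tau$, and put $\|a\|^2=\sum_r\int\vec a_r^{\,2}d\tau$. Define

$$
Z[a]=\Big(\Omega,\ \mathcal T\exp\Big\{-\int d\tau\Big[K-i\sum_r\vec a_r(\tau)\cdot\vec\eta_r\Big]\Big\}\,\Omega\Big),\qquad|Z[a]|\le1 . \tag{14}
$$

Since $\sum_rF(r)^2\le3\ell$, the pseudospin interaction in $H'$ is $\frac u2\sum_r\vec\eta_r^{\,2}$ plus a non-negative quadratic form in the $\eta$'s. Take a finite inverse temperature $\beta$ and a Trotter step $\delta$. Decouple the first part by a white noise $\vec\xi$ of variance $u/\delta$, which enters in the combination $\vec a+\vec\xi$. Decouple the remaining repulsion, in all channels, by further real Gaussian fields coupled to $i\vec\eta$. Then expand in the spin flips and sum over the histories of the $S^z_r$.

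By (3), all flips have positive amplitudes. For a fixed history, each channel contributes the trace of a time-ordered product of operators $\exp(\psi^+\mathsf m\psi)$ and of pairs $\psi_{r2}\psi_{r1}$ and $\psi^+_{r1}\psi^+_{r2}$. Every matrix $\mathsf m$ is quaternionic: its $2\times2$ blocks have the form $m_0+i\vec m\cdot\vec\sigma$ with real coefficients.

The trace vanishes unless the two kinds of pairs are equally numerous. In that case Wick's theorem gives $\det(1+\mathsf g)\det\mathsf G$, where $\mathsf g$ is the product of the $e^{\mathsf m}$ and $\mathsf G$ is the matrix of contractions. Reordering the pairs produces no sign. Both matrices are quaternionic, so their eigenvalues come in conjugate pairs and the real ones have even multiplicity. Both determinants are thus non-negative; the case of singular $1+\mathsf g$ follows by continuity. This is the Kramers form of spin-reflection positivity.$^{14}$

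Shifting $\xi$ by $a$ now shows that, at finite $\beta$ and $\delta$, the quantity $e^{\|a\|^2/2u}Z[a]$ is the mean of $e^{(\xi,a)/u}$ in a probability measure independent of $a$. Two consequences survive the limits $\delta\to0$ and $\beta\to\infty$.

To state the first, introduce symbols $e_a$ with $e_ae_{a'}=e_{a+a'}$, and define a linear functional by $\mathbb E\,e_a=e^{\|a\|^2/2u}Z[a]$. Then

$$
\mathbb E\,G^2\ge0\quad\text{for every real linear combination }G\text{ of the }e_a . \tag{15}
$$

The second is the Kubo–Kishi bound.$^{15}$ Continuing to imaginary $a$ shows that adding $\mu\eta^z(F)$ to $H'$ lowers its ground-state energy by at most $\mu^2\sum F^2/2u$. Let $\nu$ be the spectral measure of $K$ in the vector $\eta^z(F)\Omega$. Second-order perturbation theory and the $f$-sum rule give

$$
\int\frac{d\nu}E\le\frac{3\ell}{2u},\qquad\int E\,d\nu\le Cw,\qquad w=\sum_{\rm bonds}(\nabla F)^2\le\frac2\ell . \tag{16}
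$$

In the sum rule I used that $\eta^z(F)$ commutes with $H'-H$. By the Schwarz inequality, $\langle\eta^z(F)^2\rangle^2\le C\ell w\le C$.

Suppose that $\langle\eta^z(F)^2\rangle>\epsilon$ along some sequence of $N$, $\mathcal F$ and $F\in\mathcal F$ with $\ell\to\infty$. Then $\ell w$ is bounded below, so the slopes of $F$ contain of order $\ell$ bonds of the chain. Average the translates of the state over these bonds. Along a subsequence the averages converge to a translation-invariant state $\omega$ of the infinite chain, which I regard as a spin chain by the Jordan–Wigner transformation.

The perturbation (13) disappears in this limit. Indeed, writing $\eta_F=\eta^z(F)$ and using $\|\eta_F\Omega\|\le C$, one has for any operator $O$

$$
\|[H'-H,O]\Omega\|\le\frac C\ell\sum_{F\in\mathcal F}\Big(\|[\eta_F,O]\|+\|[\eta_F,[\eta_F,O]]\|\Big). \tag{17}
$$

Let $O(t)$ denote evolution with $H$. I use the Lieb–Robinson bound$^{16}$ in the following form: for local $O$, the operator $O(t)$ lies within $C_Oe^{v|t|-\rho}$ of an operator supported within distance $\rho$ of $O$, uniformly in the length. Eq. (17) and Duhamel's formula then give $e^{itK}O\Omega=O(t)\Omega+\mathcal O(1/\ell)$ at fixed $t$.

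Eq. (17) also gives $\omega(O^+[H,O])\ge0$, so $\omega$ is a ground state of $H$. Furthermore,

$$
e^{-\tau K}=\int\frac{\tau\,e^{itK}\,dt}{\pi(t^2+\tau^2)} .
$$

By induction on the number of operators, all imaginary-time correlation functions of local operators converge to those of $\omega$. The Dyson series then shows that $Z[a]$ converges for fields living on finitely many sites. Hence (15) holds in $\omega$.

I also need the low-frequency conductivity of $\omega$. Let $h=h_0$ be the formal charge of a half-line. Its commutators with local operators are well defined, and $h(t)=h+\int_0^tj_0(t')dt'$, where $j_r=i[H,h_r]$ is the current. Consider the real span of $h$ and of the Hermitian charge-conserving observables with exponentially decaying tails. On this space define

$$
(A,A')=\sum_r\omega\big([A,[H,A'_r]]\big), \tag{18}
$$

where $A'_r$ is the translate of $A'$. The form is symmetric by the Jacobi identity, and it is invariant under time evolution. It is also non-negative. Indeed, $(A,A)$ is a limit of $\omega([O,[H,O]])/\sum f^2$, where $O=\sum f(r)A_r$ and $f$ is slowly varying with $\sum f=0$. By Bochner's theorem, $(h(t),h)=\int e^{iEt}d\Sigma(E)$ with a finite, even, positive measure $\Sigma$. Its atom $D=\Sigma(\{0\})$ is the Drude weight.

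To connect $\Sigma$ with $\nu$, apply (17) to $I(t)$, where $I=i[H,\eta_F]=\frac12\sum_r\nabla F(r)j_r$. Each $j_r(t)$ conserves charge, so its commutator with any trapezoid is $\mathcal O(1/\ell)$. This gives $e^{itK}I\Omega=I(t)\Omega+\mathcal O(\ell^{-2})$. Comparing values at $t=0$ and time derivatives, I obtain

$$
\int2E\cos Et\,d\nu=\big\langle[\eta_F(t),[H,\eta_F]]\big\rangle+\mathcal O(\ell^{-2})=\frac w4\big[(h(t),h)+o(1)\big]. \tag{19}
$$

By Lévy's continuity theorem, the symmetrized measures $8E\,d\nu/w$ converge weakly to $\Sigma$. Split $\int d\nu$ at a fixed energy $E_1$. Using (16) and the Schwarz inequality below $E_1$, and the sum rule above it, I get

$$
\limsup\,\langle\eta^z(F)^2\rangle\le C\,\Sigma([-E_1,E_1])^{1/2}. \tag{20}
$$

As $E_1\to0$, the right side tends to $C\sqrt D$. The desired contradiction will follow once I show that $D=0$.

The state $\omega$ may be a mixture, so let $\omega=\int\omega_\gamma\,d\mu(\gamma)$ be its ergodic decomposition. I use three standard facts.$^{17}$

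- Almost every $\omega_\gamma$ is a ground state.
- The Hilbert space of $\omega$, its Hamiltonian and its vacuum decompose accordingly. From now on $K$ and $\Omega$ refer to these infinite-volume objects.
- The mean of the translates of any vector converges in norm to its projection on $\int^\oplus\mathbb C\,\Omega_\gamma\,d\mu$.

I claim that (15) holds for ${\rm Re}\,\mathbb E_\gamma$, for almost every $\gamma$. Let the fields in $G$ live in one time window. Obtain $G^*$ by reversing time in this window and changing the sign of the fields; this operation conjugates $Z_\gamma$. Put $\Xi=(G^2+G^{*2})/2$, so that $g(\gamma)\equiv\mathbb E_\gamma\Xi={\rm Re}\,\mathbb E_\gamma G^2$.

Place copies of $\Xi$ in $m$ successive windows, shift each copy in space, and let $\bar\Xi$ be their mean. For a real polynomial $P$, the expression $\bar\Xi P(\bar\Xi)^2$ is a sum of squares, so its expectation is non-negative. Average this expectation over the shifts, taken independent and uniform on a growing interval. A product of $k$ copies from different windows tends to $\int g^kd\mu$, as one sees by applying the third fact to one window after another, starting with the earliest. Products with a repeated window are bounded and form a fraction $\mathcal O(1/m)$ of the total.

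Hence $\int gP(g)^2d\mu\ge0$ for all $P$, and the bounded function $g$ is non-negative almost everywhere. Only countably many $G$ will be needed.

Take $G$ to be a combination of $e_{a/2}$ and $e_{a/2+a'}$. Positivity of the resulting $2\times2$ matrix, together with $|Z_\gamma|\le1$, gives

$$
{\rm Re}\,Z_\gamma[a]\ \ge\ e^{-\|a'\|^2/u}\,\big({\rm Re}\,Z_\gamma[a+a']\big)^2 . \tag{21}
$$

The norm of $a$ has dropped out, so $a$ may be arbitrarily abrupt.

I apply (21) to the twist $e^{2\pi iy}$, where $y=L^{-1}\sum_{r=0}^{L-1}h_r$ and $L$ is arbitrary. Let $X$ be any of the four generators in (5), with $\ell$ replaced by $L$. For $0\le\vartheta\le1$ put $K_\vartheta=e^{-i\vartheta X}Ke^{i\vartheta X}$. Terms linear in the gradient of the trapezoid cancel in $K_\vartheta+K_{-\vartheta}$, and $K_{-\vartheta}\ge0$. Therefore $0\le K_\vartheta\le2K+C/L$.

A pulse of the field $a$ of duration $\tau$ acts as the contraction $e^{-\tau K+iX}$. For $\Psi$ in the domain of $K$, the vector $\Psi_\vartheta=e^{-i\vartheta X}e^{-\vartheta(\tau K-iX)}\Psi$ obeys $\partial_\vartheta\Psi_\vartheta=-\tau K_\vartheta\Psi_\vartheta$. Completing the square gives $\partial_\vartheta\|\Psi_\vartheta-\Psi\|^2\le\frac\tau2(\Psi,K_\vartheta\Psi)$, and so

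$$
\big\|(e^{-\tau K+iX}-e^{iX})\Psi\big\|^2\le\tau\big[(\Psi,K\Psi)+C/L\big]. \tag{22}
$$

Any product of up to eight rotations $e^{iX}$ takes $\Omega_\gamma$ to a vector of energy at most $C/L$. Replacing the rotations by pulses of duration at most $\tau$ therefore changes this vector by at most $C\sqrt{\tau/L}$.

Let $a$ consist of four very short pulses that reproduce (5). Let $a'$ consist of four later pulses that undo them, each of duration $\epsilon_0L$. For a small fixed $\epsilon_0$ one has ${\rm Re}\,Z_\gamma[a+a']\ge1/2$. At the same time $\|a'\|^2\le C/\epsilon_0$, whatever the value of $L$. Letting the duration of the first four pulses tend to zero in (21), I find

$$
\omega_\gamma(\cos2\pi y)\ \ge\ c\equiv\tfrac14e^{-C/u}\quad\text{for all }L . \tag{23}
$$

This is the announced bound on the amplitude of phase slips.

It remains to show that (23) excludes a Drude peak, as the criterion of Resta and Sorella$^{11}$ suggests. Choose a smooth even function $\phi$ supported in $[-1,1]$, with $\int\phi=1$ and Fourier transform $\hat\phi\ge0$. Let $h^s=\int\phi(t)h(st)\,dt$. Then

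$$
(h,h^s)=\int\hat\phi(sE)\,d\Sigma\ge D,\qquad\|h^s-h^{s'}\|^2=\int\big[\hat\phi(sE)-\hat\phi(s'E)\big]^2d\Sigma , \tag{24}
$$

where the norm is that of (18). I test $h^s$ against the local observable $W=\sin2\pi y$ and use three estimates.

First, $(W,W)\le C$. A hop changes $y$ by at most $1/L$, so each term of the double commutator is $\mathcal O(L^{-2})$. Only $L^2$ pairs of a bond and a translate contribute.

Second, $(W,h^{s})\to0$ as $s\to\infty$ at fixed $L$. By the Lieb–Robinson bound, the terms with $|r|>Cs$ in (18) have a total that tends to zero. Let $f=1$ for $|r|\le Cs$ and $f=-1$ on an adjacent interval of equal length. Then $O=\sum f(r)h_r$ is a local observable, and $\|K^{1/2}O\Omega\|^2\le Cs$ by the $f$-sum rule. Thus

$$
|(W,h^s)|\le2\big|(W\Omega,K\hat\phi(sK)O\Omega)\big|+o(1)\le C\big\|(sK)^{1/2}\hat\phi(sK)W\Omega\big\|+o(1).
$$

The last norm tends to zero by dominated convergence, because $x^{1/2}\hat\phi(x)$ is bounded and vanishes at $0$ and at infinity.

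Third, fix $s$ and let $L\to\infty$. The operator $O_r=[H,h^s_r]$ conserves charge and has exponentially decaying tails. Therefore $[W,O_r]=2\pi\cos(2\pi y)[y,O_r]$, up to errors whose sum over $r$ is $\mathcal O(1/L)$. The sum $\sum_r[y,O_r]$ is the mean of $L$ translates of the operator $\hat D=\sum_r[h,O_r]$. By the ergodic theorem,

$$
(W,h^s)=2\pi\int\omega_\gamma(\hat D)\,\omega_\gamma(\cos2\pi y)\,d\mu+o(1)\ \ge\ 2\pi cD+o(1). \tag{25}
$$

Here I used (23), together with $\omega_\gamma(\hat D)\ge0$ and $\omega(\hat D)\ge D$. These last two inequalities follow from the first formula in (24), applied to $\omega_\gamma$ and to $\omega$.

By the Schwarz inequality and the first estimate, $(W,h^s)\le C\|h^s-h^{s'}\|+|(W,h^{s'})|$. Let $s'\to\infty$ and then $L\to\infty$. The second and third estimates give

$$
2\pi cD\le C\Big(\int_{E\ne0}\hat\phi(sE)^2\,d\Sigma\Big)^{1/2}. \tag{26}
$$

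The right side tends to zero as $s\to\infty$, so $D=0$. By (20) this contradicts $\langle\eta^z(F)^2\rangle>\epsilon$. This proves (7), and with it the result (2).

I turn to the consequences for the spectrum. A multiplet with pseudospins $I_\alpha$ contains a state with $Q_\alpha=2I_\alpha$. By (2), its energy exceeds $E_0$ by at least $2\Delta\sum_\alpha I_\alpha$. Every state below $E_0+\Delta$ is thus a pseudospin singlet in every channel. The sigma model of Ref. 1 assumes that only neutral modes survive at low energies, and for $U>0$ this assumption holds exactly at all couplings.

The ground state stays half filled for chemical potentials $|\mu|<\Delta$, and the electron density of states vanishes at energies $|E|<\Delta$. Both statements are independent of the parity of $2S-M$, and no magnetic field turns the chain into a metal. The operators $n_r-1$ and $j_r$ are components of pseudospin triplets, so they have no spectral weight below $2\Delta$ at any wave vector. Neither the pseudogap of Ref. 1 nor the subgap absorption of Ref. 2 occurs in the model (1) with $U>0$.

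The result has three limitations. The compactness step gives no numerical value for $\Delta$. Nothing is proved about the spin gap expected for even $2S-M$. Finally, I have no proof at exactly $U=0$, the point considered in Ref. 1. The weights remain positive there, but the Gaussian field behind (15) and (16) is absent. What (2) shows is that a gapless charge sector, at any $J$, could not survive the weakest repulsion.

In higher dimensions the positivity argument still applies on bipartite lattices. However, the cost of a twist then grows with its transverse size, so the bound (23) is no longer uniform. The Kondo insulator at intermediate coupling in two and three dimensions will need a different idea.
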